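\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mult}{^\times}
\newcommand{\inv}{^{-1}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\form}{\langle\ ,\ \rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\U}{U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
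\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicity one theorems for similitude groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a non-archimedean local field of any characteristic.
We prove that Fourier-Jacobi models of irreducible admissible
representations of $\GSp(2n)$ are unique, for all $n$ and in every
corank, although these representations may be reducible on $\Sp(2n)$.
We prove the same for Bessel models and the groups $\GSO(V)$.
We also show that every irreducible admissible representation of
$\GSp(2n)$, other than a character, has a Fourier-Jacobi model.
Adler and Prasad had obtained uniqueness for $\GSp(4)$, and existence
for its supercuspidal representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

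\section{Introduction}

This paper is about restricting a representation of a group of
similitudes to a subgroup of the group of isometries. On the isometry
group, an irreducible representation may break into several pieces.
Uniqueness of a model for it therefore says two things: no piece has
the model twice, and no two pieces have it. The first statement is by
now well understood. Our main concern is the second.

Throughout, $k$ is a non-archimedean local field of arbitrary
characteristic. Representations are smooth and complex, and
``irreducible'' includes ``admissible.'' Let $V$ be a
finite-dimensional $k$-space carrying either a non-degenerate
alternating form $\form$, or a non-degenerate quadratic form $q$ with
polar form $\ip uv=q(u+v)-q(u)-q(v)$. (In characteristic two and odd
dimension, non-degenerate means that the radical of $\form$ is a line
on which $q\ne0$.) We write $\U(V)$ and $\GU(V)$ for the groups of
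isometries and similitudes, and $\lambda(g)$ for the multiplier of
$g$. These groups are $\Sp(V)$ and $\GSp(V)$, or $\OO(V)$ and
$\GO(V)$. For a quadratic space of even dimension, $\GSO(V)$ is the
group of proper similitudes. In odd dimension similitudes add only
scalars, and we agree that $\GSO(V)=\SO(V)$.

Given a symplectic space $V'$, adjoin to it a hyperbolic plane with
basis $e,e'$, where $\ip e{e'}=1$. The \emph{Jacobi group} $J(V')$ is
the stabilizer of $e$ in $\Sp(V'\oplus ke\oplus ke')$. It equals
$\Sp(V')\ltimes H$, where $H$ consists of the elements $\hh(v,z)$,
$v\in V'$, $z\in k$, which act trivially on $e^\perp/ke$ and send $e'$
to $e'+v+ze$. We have
$$
\hh(v,z)\hh(v',z')=\hh(v+v',z+z'+\ip v{v'}).
$$
Call a representation of $J(V')$ \emph{non-degenerate} if the central
subgroup $Z=\{\hh(0,z)\}\cong k$ acts on it by a nontrivial character.
We write simply $J$ for the stabilizer of a nonzero vector $e$ in
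$\Sp(V)$.

Our starting point is the following theorem of Adler and Prasad
\cite{ap}, whose second part builds on the work of Baruch and Rallis
\cite{br} for $\Sp(4)$.

\begin{thm}\label{thm:ap}
Suppose that the characteristic of $k$ is not two.
\begin{enumerate}[(a)]
\item Irreducible representations of $\GU(V)$ are multiplicity free on
$\U(V)$.
\item If $\pi$ is an irreducible representation of $\GSp(4)$, then
$\dim\Hom_J[\pi,\mu]\le1$ for all irreducible non-degenerate $\mu$.
If $\pi$ is supercuspidal, then equality holds for some $\mu$.
\end{enumerate}
\end{thm}

We extend (b) to all ranks and to all Fourier-Jacobi models. Fix a
nontrivial character $\psi_0$ of $k$. Let $x_1,\dots,x_r$ be a basis
of a totally isotropic subspace $X$ of a symplectic space $V$, and let
$X_i$ be the span of $x_1,\dots,x_i$. Put
$$
J_r=\{g\in\Sp(V)\mid gx_i-x_i\in X_{i-1}\text{ for }1\le i\le r\}.
$$
Let $c_i(g)$ be the coefficient of $x_i$ in $gx_{i+1}$, and let
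$\theta(g)=\psi_0(c_1(g)+\dots+c_{r-1}(g))$. Through its action on
$X_{r-1}^\perp/X_{r-1}$, the group $J_r$ maps onto a Jacobi group,
namely the stabilizer of $x_r$. When $r=1$, we have $J_r=J$ and
$\theta=1$.

\begin{thm}\label{thm:fj}
Let $1\le r\le n$. For every irreducible representation $\pi$ of
$\GSp(2n)$, and every irreducible non-degenerate representation $\mu$
of the Jacobi quotient of $J_r$,
$$
\dim\Hom_{J_r}[\pi,\theta\otimes\mu]\le1.
$$
\end{thm}

The next theorem was expected in \cite{ap}, where it was left open even
for $\GSp(4)$. Characters must obviously be excluded.

\begin{thm}\label{thm:exist}
Let $\pi$ be an irreducible representation of $\GSp(2n)$ that is not a
character, and let $\psi$ be a nontrivial character of $Z$. Then there
is an irreducible representation $\mu$ of $J$, on which $Z$ acts by
$\psi$, such that $\dim\Hom_J[\pi,\mu]=1$.
\end{thm}

We turn to quadratic spaces. If $W$ is a non-degenerate hyperplane in
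$V_0$, then $\SO(W)$ embeds in $\SO(V_0)$ as follows. When $\dim W$ is
even, $V_0=W\perp ke$, and we let $\SO(W)$ fix $e$. When $\dim W$ is
odd, $W=e^\perp$ with $q(e)\ne0$, and the stabilizer of $e$ in
$\SO(V_0)$ restricts isomorphically to $\SO(W)$.

Let $V=(X\oplus X')\perp V_0$, where $X$ and $X'$ are totally singular
with dual bases $x_i$ and $x_i'$, $1\le i\le r$. Let $\varphi$ be a
linear form on $V$ with kernel $X\oplus X'\oplus W$. Let $N_r$ be the
unipotent radical of the stabilizer in $\SO(V)$ of the flag $(X_i)$.
The \emph{Bessel group} $B_r=\SO(W)\ltimes N_r$ has a character
$\theta$ which is trivial on $\SO(W)$ and is given on $N_r$ by
$$
\theta(g)=\psi_0\bigl(c_1(g)+\dots+c_{r-1}(g)+\varphi(g\inv x_r')\bigr).
$$
We allow $r=0$, in which case $B_r=\SO(W)$ and $\theta=1$.

\begin{thm}\label{thm:bessel}
Let $r\ge0$ and $W\neq0$. For all irreducible representations $\pi$ of
$\GSO(V)$ and $\sigma$ of $\GSO(W)$,
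$$
\dim\Hom_{B_r}[\pi,\theta\otimes\sigma]\le1.
$$
\end{thm}

Along the way we remove the hypothesis on $k$ from
theorem~\ref{thm:ap}(a).

\begin{thm}\label{thm:res}
Irreducible representations of $\GSp(V)$, $\GO(V)$ and $\GSO(V)$ are
multiplicity free on $\Sp(V)$, $\OO(V)$ and $\SO(V)$, respectively.
\end{thm}

For $\GSO(V)$ in characteristic zero, this is due to Gee and Ta\"ibi
\cite{gt}. For general quasi-split groups such a statement is false
\cite{ap2}.

The analogues of theorems~\ref{thm:fj} and~\ref{thm:bessel} for
irreducible representations of the \emph{isometry} groups were proved
in characteristic zero by Aizenbud, Gourevitch, Rallis and Schiffmann
\cite{agrs}, Waldspurger \cite{wa}, Sun \cite{sun}, and Gan, Gross and
Prasad \cite{ggp}, and in odd characteristic by Mezer \cite{me2}. For a
representation of a similitude group, they bound the multiplicity only
by the length of its restriction to the isometry group. In
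characteristic zero and for generic $L$-packets, the bound one follows
from the local Gan-Gross-Prasad conjecture \cite{mw,at}, since the
pieces lie in a single packet. Our theorems require no genericity, and
we make no use of the Langlands correspondence.

The uniqueness theorems come from a statement about
$\U(V)$-invariant distributions on $\GU(V)\times V$
(theorem~\ref{thm:dist}), which we reduce to the known statement for
$\GL(m)$. For orthogonal and unitary isometry groups in characteristic
zero, such a reduction is due to Rallis and Schiffmann \cite{rs}. What
we need for it is a conjugacy lemma for a similitude together with a
vector. Its antecedents, without the vector, are in \cite{mvw,vi,rv}.
The new information lies in the similitudes whose multiplier is not a
square. In characteristic two these are dense, and for special
orthogonal groups we reach the remaining similitudes by continuity.

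The conjugacy lemma is proved in \S\ref{sec:linear}, and the theorem on
distributions in \S\ref{sec:dist}. The models of smallest corank and
theorem~\ref{thm:res} are treated in \S\S\ref{sec:gk}--\ref{sec:so}.
After some preparation in \S\ref{sec:jacobi}, we pass to arbitrary
corank in \S\ref{sec:completed}, adapting the method of \cite{ggp}.
Existence is proved in \S\ref{sec:existence}.

\section{A lemma in linear algebra}\label{sec:linear}

In this section and the next, $\form$ is non-degenerate. Write
$\ip uv=\epsilon\ip vu$ with $\epsilon=\pm1$. The adjoint of
$g\in\GU(V)$ is $g^*=\lambda(g)g\inv$. An \emph{anti-isometry} is a
linear map $h$ such that $\ip{hu}{hv}=\ip vu$, and such that
$q\circ h=q$ in the quadratic case. In that case it is just an
isometry, but we let it act differently: an anti-isometry $h$ acts on
$\GU(V)\times V$ by
$$
\tau_h(g,v)=(hg^*h\inv,hv),
$$
while $s\in\U(V)$ acts by $(g,v)\mapsto(sgs\inv,sv)$.

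For $V$ quadratic of even dimension, let $\sgn:\GO(V)\to\{\pm1\}$ be
the character with kernel $\GSO(V)$. Recall that in every
characteristic $\sgn h=(-1)^{\rank(1-h)}$ for an isometry $h$, and
that $\sgn g$ is the sign of the isometry $g/\sqrt{\lambda(g)}$ over
$\bar k$.

Fix $g\in\GU(V)$ and put $\lambda=\lambda(g)$. Give $R=k[x,x\inv]$ the
involution $\bar x=\lambda/x$, and let $x$ act on $V$ as $g$. Then
$\ip{au}v=\ip u{\bar av}$ for $a\in R$. If $a=\sum a_ix^i$, then
\begin{align*}
a\bar a&=\sum_i a_i^2\lambda^i
 +\sum_{i>j}a_ia_j\lambda^j(x^{i-j}+\bar x^{i-j}),\\
q(av)&=\sum_i a_i^2\lambda^iq(v)
 +\sum_{i>j}a_ia_j\lambda^j\ip{x^{i-j}v}v.
\end{align*}
Comparing these, we see that in the quadratic case
\begin{equation}\label{eq:q}
a\bar a=b\bar b\quad\Longrightarrow\quad q(av)=q(bv).
\end{equation}

The primary components $V_P$ and $V_{P'}$ are orthogonal unless
$P'=\bar P$. Let $V_0$ be the sum of those with $P=\bar P$. Choose one
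prime from each remaining pair $\{P,\bar P\}$. Let $X$ be the sum of
the chosen components, and $X'$ the sum of the others. Then
\begin{equation}\label{eq:dec}
V=V_0\perp(X\oplus X'),
\end{equation}
where $X$ and $X'$ are totally isotropic and dual to each other. In the
quadratic case $q$ vanishes on them: apply \eqref{eq:q} with $a$ acting
as the projection on $X$ or $X'$, and $b=\bar a$.

\begin{lemma}\label{lem:conj}
Suppose that $V=V_0$. For every $v\in V$ there is an anti-isometry $h$
with $\tau_h(g,v)=(g,v)$. If $V$ is quadratic of dimension $2n$ and
$\lambda$ is not a square, then $h$ can be chosen with
$\sgn h=(-1)^n\sgn g$.
\end{lemma}

\begin{proof}
Both assertions pass to orthogonal sums of $R$-modules. (If $\lambda$
is not a square, then every summand has even dimension, as one sees
from $(\det g)^2=\lambda^{\dim V}$.) So assume that $V\neq0$ is
orthogonally indecomposable. Its annihilator is then $P^m$, for a prime
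$P=\bar P=(\varpi)$.

We first show that $V$ is free of rank one or two over $R/P^m$. Put
$F=R/P$. The pairing $\ip{\varpi^{m-1}u}w$ is non-degenerate on the
$F$-space $V/\ker\varpi^{m-1}$. For this pairing, orthogonality of
$F$-subspaces is a symmetric relation, and the orthogonal of an
$F$-subspace is an $F$-subspace. Either some $F$-line is
non-degenerate, or all $F$-lines are totally isotropic and two
non-orthogonal ones span a non-degenerate plane. Lift a basis of this
line or plane to $V$. The lifts generate a free $R/P^m$-module whose
socle meets its radical trivially. This module is thus non-degenerate,
and so equals $V$.

The localization $R_P$ acts on $V$. For $c\in k(x)\mult$, the element
$u=\pm c/\bar c$ is a unit of $R_P$ with $u\bar u=1$. It acts as an
isometry: to see that it preserves $q$, write $u=a/b$ with
$a,b\in R\smallsetminus P$, and use \eqref{eq:q}.

Choose a basis $v_1$, or $v_1,v_2$, of $V$ such that $v=a_0v_1$ with
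$0\ne a_0\in R$. In rank one, put $h_0(av_1)=\bar av_1$.

In rank two we use Trotter's trace function. For $c\in k(x)$, let
$\res(c)$ be the constant term of its expansion in $k((x\inv))$, minus
the constant term of its expansion in $k((x))$. Then
$\res(\bar c)=-\res(c)$, and $\res(cR)=0$ if and only if $c\in R$. By
counting dimensions, there is a nonzero $c\in\varpi^{-m}R$ such that
$\ip{av_1}{v_2}=\res(ca)$ for all $a\in R$. Put $u=-\epsilon c/\bar c$.
If $u'\in R$ is congruent to $\bar u$ modulo $P^mR_P$, then
$cu'+\epsilon\bar c\in R_P\cap\varpi^{-m}R=R$. Therefore
\begin{equation}\label{eq:u}
\ip{av_2}{v_1}=\epsilon\res(c\bar a)=-\epsilon\res(\bar ca)
=\ip{a\bar uv_1}{v_2}.
\end{equation}
Put $h_0(av_1+bv_2)=\bar av_1+\bar buv_2$.

In both ranks, $h_0$ reverses the pairing on each $Rv_i$, since
$\ip{\bar aw}{\bar bw}=\ip{bw}{aw}$, and it preserves $q$ there by
\eqref{eq:q}. It reverses the pairing between $Rv_1$ and $Rv_2$ by
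\eqref{eq:u}. So it is an anti-isometry. The anti-isometry
$h=(a_0/\bar a_0)h_0$ fixes $v$ and satisfies $h(aw)=\bar ah(w)$. This
proves the first assertion. Note that $h^2=1$, and that
$hv_i=\pm(c_i/\bar c_i)v_i$ for some $c_i\in k(x)\mult$.

Now let $V$ be quadratic of dimension $2n$, with $\lambda$ not a square.

\textbf{Case 1:} $P\ne(x^2-\lambda)$. Here $\sqrt\lambda$ is not an
eigenvalue of $g$, so $\sgn g=1$. Since $x-\bar x$ is invertible on
$V$, each $w$ is uniquely $w_1+xw_2$ with $w_1,w_2$ fixed by $h$,
namely with $w_2=(x-\bar x)\inv(w-hw)$. Thus $\rank(1-h)=n$.

\textbf{Case 2:} $P=(x^2-\lambda)$, and the characteristic is not two.
Here $\det g=(-\lambda)^n$, so $\sgn g=(-1)^n$. The involution is
trivial on $F=k(\sqrt\lambda)$, so $h$ acts by $\pm1$ on each $F$-line
$P^jv_i/P^{j+1}v_i$. These are planes over $k$, so $\det h=1$.

\textbf{Case 3:} $P=(x^2-\lambda)$, and the characteristic is two. Here
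$P$ is generated by $y=x+\bar x=\bar y$. We may therefore take the
$c_i$ to be units of $R_P$, and then $h$ fixes the basis $c_iv_i$. The
ring $R/P^m$ is free over $k[y]/(y^m)$ with basis $1,x$, and
$(a+bx)-\overline{(a+bx)}=by$. If $V$ has rank $\nu$, then $n=\nu m$
and $\rank(1-h)=\nu(m-1)=n-\nu$. Over $\bar k$, the kernel of
$g-\sqrt\lambda$ has dimension $\nu$, so $\sgn g=(-1)^\nu$.

In each case $\sgn h=(-1)^n\sgn g$.
\end{proof}

Return to \eqref{eq:dec}, and choose dual bases of $X$ and $X'$, of
size $m$. Let $d_1$ be the anti-isometry of $X\oplus X'$ that exchanges
them. In the quadratic case, $\sgn d_1=(-1)^m$. A similitude of
multiplier $\lambda$ preserving $X$ and $X'$ is determined by its
matrix $A$ on $X$, and a vector is a pair $(a,b)\in k^m\times k^m$. In
these coordinates, $\gamma\in\GL(X)$ and $d_1$ act by
\begin{equation}\label{eq:gl}
\gamma(A,a,b)=(\gamma A\gamma\inv,\gamma a,{}^t\gamma\inv b),
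\qquad \tau_{d_1}(A,a,b)=({}^t\!A,b,a).
\end{equation}
As every matrix is conjugate to its transpose, we obtain the following.

\begin{cor}\label{cor:conj}
For any $g\in\GU(V)$ and $v\in V_0$, some $\tau_h$ fixes $(g,v)$. This
applies if $v=0$, and also if $g\in\U(V)$ and $gv=v$.
\end{cor}

\section{Invariant distributions}\label{sec:dist}

We use Bernstein's localization principle and Frobenius descent
\cite[\S\S1.4--1.5]{be}, and the following two results. The first is
contained in theorems 6.13 and 6.15 of \cite{bz}.

\begin{lemma}\label{lem:bz}
Let the group $\Gamma$ of $k$-points of a linear algebraic group act
algebraically on the $k$-points of a variety. Let $\tau$ be a
homeomorphism that normalizes the action, and whose square acts as an
element of $\Gamma$. If $\tau$ preserves each orbit, then it fixes each
$\Gamma$-invariant distribution.
\end{lemma}

The second is proved in \cite{agrs} in characteristic zero, in
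\cite[theorem 3.1]{me1} in odd characteristic, and in
\cite[theorem 1.3]{me3} in characteristic two.

\begin{thm}\label{thm:gl}
A distribution on $M_m(k)\times k^m\times k^m$ that is invariant under
the action \eqref{eq:gl} of $\GL(m)$ is invariant under
$(A,a,b)\mapsto({}^t\!A,b,a)$.
\end{thm}

\begin{thm}\label{thm:dist}
Let $d$ be an anti-isometry of $V$.
\begin{enumerate}[(a)]
\item Every $\U(V)$-invariant distribution on $\GU(V)\times V$ is
fixed by $\tau_d$.
\item Let $V$ be quadratic of dimension $2n$, let $\eta=\pm1$, and
suppose that $\sgn d=(-1)^n\eta$. Then every $\SO(V)$-invariant
distribution on
$$
\{g\in\GO(V)\mid\sgn g=\eta,\ \lambda(g)\notin k^{\times2}\}\times V
$$
is fixed by $\tau_d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma=\U(V)$ in (a), and $\Gamma=\SO(V)$ in (b). Let
$\widetilde\Gamma$ be the disjoint union of $\Gamma$ and $\Gamma d$,
with the elements $h$ of the second coset acting by $\tau_h$. Let
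$\chi$ be the nontrivial character of $\widetilde\Gamma/\Gamma$. We
must show that a $(\widetilde\Gamma,\chi)$-equivariant distribution $T$
is zero.

The multiplier and characteristic polynomial of $g$ are invariant under
$\widetilde\Gamma$. By localization, we may assume that $T$ lives on
the set where they have given values. On this set the pair $(X,X')$ of
\eqref{eq:dec} depends continuously on $g$, because the projections are
fixed polynomials in $g$. The map $(g,v)\mapsto(X,X')$ is equivariant
if $h\in\Gamma d$ acts on pairs by $(X,X')\mapsto(hX',hX)$. By Witt's
theorem, the pairs form a single $\U(V)$-orbit, and hence at most two
$\widetilde\Gamma$-orbits, which are open. The stabilizers are
unimodular. By Frobenius descent, we may therefore assume that $T$
lives on the fiber over one pair and is equivariant under its
stabilizer.

This fiber is a product $F_0\times F_1$. Here $F_0$ consists of the
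pairs $(g_0,v_0)\in\GU(V_0)\times V_0$ with given multiplier and
characteristic polynomial, and with $\sgn g_0=\eta$ in (b). (If
$V_0=0$, then $F_0$ is a point, and a nonempty fiber has $\eta=1$.) The
set $F_1$ consists of the triples $(A,a,b)$ for which $A$ has a given
characteristic polynomial. The stabilizer in $\Gamma$ is
$\Gamma_0\times\GL(X)$, where $\Gamma_0$ is $\U(V_0)$ or $\SO(V_0)$.

Choose an anti-isometry $d_0$ of $V_0$, of sign $(-1)^{\dim V_0/2}\eta$
in (b). Then $d_0\oplus d_1$ belongs to $\Gamma d$ and stabilizes the
pair, so it takes $T$ to $-T$. On the other hand, $\tau_{d_0}$
preserves every $\Gamma_0$-orbit in $F_0$, by lemma~\ref{lem:conj}.
Fixing a test function on $F_1$ and applying lemma~\ref{lem:bz}, we see
that $\tau_{d_0}\times1$ fixes $T$. Fixing a test function on $F_0$ and
applying theorem~\ref{thm:gl}, we see that $1\times\tau_{d_1}$ fixes
$T$. Thus $T=0$.
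\end{proof}

\section{Fourier-Jacobi models: the basic cases}\label{sec:gk}

Let $G$ be a unimodular $\ell$-group, $S$ a closed subgroup, and $\tau$
an anti-involution of $G$ preserving $S$. Let $\Pi$ be an irreducible
representation of $G$. For $\ell\in\Hom_S[\Pi,\C]$ and
$\ell'\in\Hom_S[\Pi^\vee,\C]$, put
$$
T_{\ell,\ell'}(f)=\ell(\Pi(f)\ell'),\qquad f\in C_c^\infty(G),
$$
where $\Pi(f)\ell'\in\Pi^{\vee\vee}=\Pi$. This distribution is
bi-invariant under $S$. We use the criterion of Gelfand and Kazhdan
\cite{gk} in the following form.

\begin{lemma}\label{lem:gk}
Suppose that $\tau$ fixes every $T_{\ell,\ell'}$. If $\Hom_S[\Pi,\C]$
and $\Hom_S[\Pi^\vee,\C]$ are both nonzero, then both have dimension
one. If $\tau$ also fixes the character of $\Pi$, then
$\dim\Hom_S[\Pi,\C]\le1$.
\end{lemma}

\begin{proof}
For $\ell,\ell'\ne0$, the left and right kernels of the form
$T_{\ell,\ell'}(f_1*f_2)$ are $\{f\mid\ell\circ\Pi(f)=0\}$ and
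$\{f\mid\Pi(f)\ell'=0\}$. By Schur's lemma they determine $\ell$ and
$\ell'$ up to scalars, and they are exchanged by $\tau$. This gives the
first assertion. If $\tau$ fixes the character, then $\Pi^\vee$ is
isomorphic to $g\mapsto\Pi(\tau(g)\inv)$, so the two spaces are
isomorphic.
\end{proof}

Let $S_1$ be a closed unimodular $\tau$-stable subgroup of a group
$G_1$. The formula
\begin{equation}\label{eq:diag}
T(f)=T_1\Bigl(g\mapsto\int_{S_1}f(gs,s)\,ds\Bigr)
\end{equation}
identifies the distributions $T$ on $G_1\times S_1$ that are
bi-invariant under the diagonal $\Delta S_1$ with the distributions
$T_1$ on $G_1$ that are invariant under conjugation by $S_1$. This
identification commutes with $\tau$.

Recall also that, in any characteristic, an irreducible representation
of one of our similitude groups restricts to the corresponding isometry
group as a finite direct sum of irreducible representations
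\cite{si,he}.

Put $\tau(g)=dg^*d\inv$, where for the present $d=1$ in the quadratic
case. In the symplectic case, let $d$ be $1$ on a Lagrangian containing
$e$, and $-1$ on a complementary Lagrangian containing $e'$. Then
$\tau$ preserves $J$. By corollary~\ref{cor:conj}, it preserves every
conjugacy class of $\GSp(V)$ and of $J$. By lemma~\ref{lem:bz}, it
fixes the irreducible characters of both groups.

\begin{proof}[Proof of theorem~\ref{thm:res} for $\GSp(V)$ and $\GO(V)$]
In odd dimension there is nothing to prove. Otherwise, apply
theorem~\ref{thm:dist}(a) to distributions supported on
$\GU(V)\times\{0\}$. By \eqref{eq:diag}, lemma~\ref{lem:gk} then
applies to $G=\GU(V)\times\U(V)$, $S=\Delta\U(V)$ and
$\Pi=\pi\otimes\pi_0^\vee$. If $\pi_0$ is a summand of $\pi$, then
$\pi_0^\vee$ is a summand of $\pi^\vee$. So both spaces in the lemma
are nonzero.
\end{proof}

\begin{prop}\label{prop:basic}
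Let $\pi$ be an irreducible representation of $\GSp(V)$.
\begin{enumerate}[(a)]
\item If $\mu$ is an irreducible non-degenerate representation of
$J\subset\Sp(V)$, then $\dim\Hom_J[\pi,\mu]\le1$.
\item If $\mu$ is an irreducible representation of
$J(V)\supset\Sp(V)$, then $\dim\Hom_{\Sp(V)}[\pi\otimes\mu,\C]\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $G=\GSp(V)\times J$, $S=\Delta J$ and
$\Pi=\pi\otimes\mu^\vee$. Let $T_1$ correspond to $T_{\ell,\ell'}$
under \eqref{eq:diag}. It is invariant under conjugation by $J$, and
transforms by a nontrivial character $\psi$ under right translation by
$Z$. We must show that $\tau$ fixes it.

For a test function $f$ on $\GSp(V)$ and $s\in\Sp(V)$, put
$f^s(g)=f(sgs\inv)$. Then $a_f(se)=T_1(f^s)$ is a well defined, locally
constant function on $V\smallsetminus\{0\}$. We claim that it vanishes
near $0$. Let $t_v(c)$ be the transvection $w\mapsto w+c\ip vwv$, so
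that $t_e(c)=\hh(0,c)$. Choose $c$ with $\psi(c)\ne1$. If $v=se$ is
small, then $f$ is right invariant under $t_v(c)=st_e(c)s\inv$. Hence
$f^s$ is right invariant under $t_e(c)$, and $T_1(f^s)=0$.

It follows that $f\otimes\phi\mapsto\int_Va_f(v)\phi(v)\,dv$ is a
distribution on all of $\GSp(V)\times V$. It is $\Sp(V)$-invariant,
because $a_{f^s}(v)=a_f(sv)$. Theorem~\ref{thm:dist}(a) now gives
$a_{f\circ\tau}(v)=a_f(dv)$. At $v=e$, this says that
$T_1(f\circ\tau)=T_1(f)$.

(b) Take $G=\GSp(V)\times J(V)$ and $S=\Delta\Sp(V)$. Every element of
$G$ is uniquely the product of an element of $\GSp(V)\times H$ and an
element of $S$. As in \eqref{eq:diag}, bi-invariant distributions on
$G$ correspond, compatibly with $\tau$, to distributions on
$\GSp(V)\times H$ invariant under conjugation by $\Sp(V)$. We have
$s\hh(v,z)s\inv=\hh(sv,z)$ and $\tau(\hh(v,z))=\hh(dv,z)$. After a test
function in $z$ is fixed, theorem~\ref{thm:dist}(a) shows that these
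distributions are fixed by $\tau$. Now apply lemma~\ref{lem:gk}.
\end{proof}

\section{Special orthogonal groups}\label{sec:so}

In this section we prove theorem~\ref{thm:bessel} for $r=0$, and the
remaining case of theorem~\ref{thm:res}. We need the following result
of Waldspurger \cite[th\'eor\`eme $1'$]{wa} and Mezer
\cite[theorem 1.4]{me2}.

\begin{thm}\label{thm:wald}
Suppose that the characteristic is not two. Let $W$ be a non-degenerate
hyperplane in $V$, and let $d\in\OO(W)\subset\OO(V)$ have determinant
$(-1)^{\lfloor(\dim W+1)/2\rfloor}$. Then a distribution on $\SO(V)$
that is invariant under conjugation by $\SO(W)$ is invariant under
$g\mapsto dg\inv d\inv$.
\end{thm}

Write $r_u$ for the reflection in a vector $u$ with $q(u)\ne0$. Let $E$
be a quadratic space of dimension $2n>0$. We consider four situations:
\begin{enumerate}[(i)]
\item $G=\GSO(E)$;
\item $G=\GSO(E)\times\SO(E)$ and $S=\Delta\SO(E)$;
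\item $G=\GSO(E)\times\SO(W)$ and $S=\Delta\SO(W)$, where
$W=e^\perp\subset E$ and $q(e)\ne0$;
\item $G=\SO(V)\times\GSO(E)$ and $S=\Delta\SO(E)$, where
$V=E\perp ke$ and $q(e)\ne0$.
\end{enumerate}
Let $\lambda:G\to k\mult$ be the multiplier on $\GSO(E)$. Choose
$d\in\OO(E)$ with $d^2=1$ and $\sgn d=(-1)^n$. In (iii) take
$d=(-r_e)^n$; note that $-r_e$ fixes $e$, has sign $-1$, and commutes
with $\SO(W)$. In (iv) let $d$ fix $e$. Let $\tau$ act on each factor
of $G$ by $g\mapsto dg^*d\inv$.

\begin{prop}\label{prop:so}
Let $\Pi$ be an irreducible representation of $G$. Let $T$ be its
character in situation (i), and one of the $T_{\ell,\ell'}$ in the
others. Then $\tau$ fixes $T$.
\end{prop}

\subsection{Multipliers that are not squares}
We first prove this on the open set where $\lambda\notin k^{\times2}$.
In (i) and (ii), apply theorem~\ref{thm:dist}(b), with $\eta=1$, to
distributions supported at $v=0$. In (iii), the group $\SO(E)$ is
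transitive on the closed set $\{v\mid q(v)=q(e)\}$, the stabilizer of
$e$ is $\SO(W)$, and $de=e$. So the assertion follows from
\eqref{eq:diag}, Frobenius descent, and the same theorem.

For (iv), put $a=q(e)$ and $\Omega=\{w\in E\mid q(w)\ne-a\}$. For
$w\in\Omega$, write $r(w)=r_{e+w}$.

\begin{lemma}\label{lem:refl}
The map $\Omega\times\OO(E)\to\SO(V)$ given by
$(w,h)\mapsto-\sgn(h)\,r(w)h$ is a surjective local homeomorphism.
\end{lemma}

\begin{proof}
Let $\varphi$ be the linear form with kernel $E$ and $\varphi(e)=1$.
Its stabilizer in $\OO(V)$ is $\OO(E)$.

If the characteristic is not two, then $\OO(E)$ is also the stabilizer
of $e$. The map $w\mapsto y=r(w)e$ is a homeomorphism from $\Omega$
onto the open subset $\varphi(y)\ne1$ of the quadric $q(y)=a$. Its
inverse is given by $e+w=(e-y)/(1-\varphi(y))$. For $g\in\SO(V)$, one
of $\pm ge$ lies in this subset. So $g=\pm r(w)h$, and the determinant
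forces the stated sign.

In characteristic two, each $g\in\SO(V)$ fixes $e$. Hence
$\varphi\circ g\inv=\varphi+\ip\cdot y$ for a unique $y\in E$, which
depends continuously on $g$ and determines $g\OO(E)$. For $g=r(w)$ we
have $y=w/(a+q(w))$. The differential of this map is a nonzero scalar
times a transvection, so the map is a local homeomorphism. It remains
to show that the vector $y$ attached to any $g$ is in its image. We
have $gE=\{v+\ip vye\mid v\in E\}$, so the form $q+a\ip\cdot y^2$ on
$E$ is isometric to $q$. Computing in a symplectic basis containing $y$
(if $y\ne0$), we find that their Arf invariants differ by $aq(y)$.
Thus $aq(y)=s^2+s$ for some $s\in k$. Replacing $s$ by $s+1$ if
necessary, assume that $s\ne0$. Then $w=(a/s)y$ satisfies $a+q(w)=a/s$,
and maps to $y$.
\end{proof}

Consequently
$$
\Phi(w,h,\gamma)=(-\sgn(h)\,r(w)h,\ \gamma h)
$$
is a local homeomorphism onto $G$ from the set of triples in
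$\Omega\times\OO(E)\times\GO(E)$ with $\sgn h=\sgn\gamma$. For
$s_1,s_2\in\SO(E)$, and with $d_h=dh\inv$, we have
\begin{align*}
\Delta(s_1)\Phi(w,h,\gamma)\Delta(s_2)
 &=\Phi(s_1w,\ s_1hs_2,\ s_1\gamma s_1\inv),\\
\tau\Phi(w,h,\gamma)
 &=\Phi(d_hw,\ dh\inv d\inv,\ d_h\gamma^*d_h\inv).
\end{align*}
Consider the piece where $\sgn h=\eta$ and $\lambda(\gamma)$ is not a
square. By the first formula, $\Phi^*T=T'\otimes m$ there, where $m$ is
Haar measure in $h$, and $T'$ is an $\SO(E)$-invariant distribution in
$(\gamma,w)$. Multiply $T'$ by $\alpha(q(w))$, for
$\alpha\in C_c^\infty(k\smallsetminus\{-a\})$, and extend it by zero to
all $w\in E$. Theorem~\ref{thm:dist}(b) then shows that $T'$ is fixed
by $\tau_{d'}$ whenever $\sgn d'=(-1)^n\eta$. Every $d_h$ has this
sign, and $h\mapsto dh\inv d\inv$ preserves $m$. The second formula now
gives the assertion.

\subsection{Multipliers that are squares}
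Let $G^1$ be the kernel of $\lambda$. If the characteristic is not two,
then $\lambda\inv(k^{\times2})=k\mult G^1$ is open. Pull $T$ back to
$k\mult\times G^1$, and fix a test function on $k\mult$. Since
$\tau(cg)=c\tau(g)$ for scalars $c$, the proposition follows from
\eqref{eq:diag} and theorem~\ref{thm:wald}. (In (i) and (ii), use any
non-degenerate hyperplane of $E$. Only the sign of $d$ matters there.)

In characteristic two we argue by continuity. Fix a test function $f$
on $G$, left invariant under a compact open subgroup $K$. For a locally
constant function $\alpha$ on $k\mult$, put
$f_\alpha=f\cdot(\alpha\circ\lambda)$ and $D_f(\alpha)=T(f_\alpha)$.
Thus $D_f$ is a compactly supported distribution on $k\mult$.

The restriction of $\Pi$ to $G^1$ is admissible. So $\Pi^{K\cap G^1}$
is finite dimensional, and is fixed by an open subgroup $K'$ of $K$.
The image of $\Pi(f_\alpha)$ lies in this space, and so
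$\Pi(\kappa)\Pi(f_\alpha)=\Pi(f_\alpha)$ for $\kappa\in K'$. Now
$T(f_\alpha)$ depends only on the operator $\Pi(f_\alpha)$, and
translating $f_\alpha$ on the left by $\kappa$ amounts to translating
$\alpha$ by $\lambda(\kappa)$. Hence $D_f$ is invariant under
$\lambda(K')$. This subgroup is open, as $\lambda$ is a smooth
morphism. Thus $D_f$ is given by a locally constant function.

The same is true of $D_{f\circ\tau}$. Since $\lambda\circ\tau=\lambda$,
the previous subsection shows that the two functions agree outside
$k^{\times2}$. But in characteristic two, $k^{\times2}$ has empty
interior. So they agree everywhere, and taking $\alpha=1$ gives
$T(f)=T(f\circ\tau)$. This proves proposition~\ref{prop:so}.

\subsection{Consequences}
Theorem~\ref{thm:res} for $\GSO(V)$ follows from situation (ii),
exactly as in \S\ref{sec:gk}.

Theorem~\ref{thm:bessel} for $r=0$ follows from (iii), (iv) and
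lemma~\ref{lem:gk}, once we know that $\tau$ fixes the irreducible
characters of both factors of $G$. For $\GSO(E)$, this is (i). On the
odd orthogonal factor, conjugation by $d$ is inner. By
lemma~\ref{lem:bz}, it is thus enough to show that each element $g$ of
this factor is conjugate to $g\inv$. Realize the factor as the
stabilizer of a vector $u$, with $q(u)\ne0$, in an even special
orthogonal group. Corollary~\ref{cor:conj} gives an isometry $h$ with
$hu=u$ and $hg\inv h\inv=g$. The isometry $-r_uh$ has the same
properties, and one of the two has sign $1$.

\section{Representations of the Jacobi group}\label{sec:jacobi}

From now on, $\Ind$ and $\ind$ denote unnormalized smooth and compact
induction. We say that a statement holds for \emph{very ramified}
$\rho$ if it holds for all irreducible supercuspidal representations
$\rho$ of $\GL(m)$ whose central character has sufficiently large order
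on the units of $k$. Such $\rho$ exist, by twisting.

The following lemma is standard; for linear groups, see \cite{ro}. In
the metaplectic case, we twist $\rho$ by a fixed genuine character.

\begin{lemma}\label{lem:irr}
Let $G$ be $\GSO(V)$ or $\Mp(V)$. Let $P$ be the stabilizer of a
totally isotropic subspace (totally singular, in the quadratic case),
with Levi factors $\GL(m)$ and $G_0$. Let $\sigma$ be an irreducible
(genuine) representation of $G_0$. Then $\Ind_P^G(\rho\otimes\sigma)$
is irreducible for very ramified $\rho$.
\end{lemma}

\begin{proof}
No unramified twist of $\rho$ is $\rho^\vee$, or a $\GL$-factor of the
cuspidal support of $\sigma$, or the dual of such a factor. By the
geometric lemma, the Jacquet module along $P$ therefore has just one
irreducible subquotient whose $\GL(m)$-factor is an unramified twist of
$\rho$. Any irreducible subquotient of the induced representation
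embeds in a representation induced from a conjugate of its cuspidal
support. We can move $\rho$ to the first place by rank one intertwining
operators whose Weyl elements do not fix the inertial class, and such
operators are isomorphisms. So every irreducible subquotient
contributes that one term to the Jacquet module.
\end{proof}

Now let $J=J(V')=\Sp(V')\ltimes H$, and fix a nontrivial character
$\psi$ of $Z$. We describe the category $\mathcal R_\psi$ of
representations of $J$ on which $Z$ acts by $\psi$.

If the characteristic is not two, then
$\sigma\mapsto\sigma\otimes\omega_\psi$ is an equivalence from the
genuine representations of $\Mp(V')$ to $\mathcal R_\psi$, where
$\omega_\psi$ is the oscillator representation \cite[ch.~2]{mvw}. It
preserves admissibility in both directions, because $\omega_\psi$ is
admissible for $H$.

In characteristic two, $H$ is abelian. Each quadratic form $q$ on $V'$
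with polar form $\form$ gives a character
$\xi_q(\hh(v,z))=\psi(z+q(v))$. Since $k^2=\{c^2\mid c\in k\}$ is
closed in $k$, the map $a\mapsto(c\mapsto\psi(ac^2))$ is an open
surjection from $k$ to its Pontryagin dual. So every character of $H$
extending $\psi$ is some $\xi_q$. A form close to $q$, with the same
polar form, is isometric to $q$ by Hensel's lemma. Hence the orbits of
$\Sp(V')$ on these characters are open.

The set $\Lambda=\{a\mid\psi(ak^2)=1\}$ is a nonzero proper
$k^2$-subspace of $k$. As $[k:k^2]=2$, it is a line $a_0k^2$. The
stabilizer $G_\xi$ of $\xi=\xi_q$ consists of those $s\in\Sp(V')$ for
which $q\circ s-q$ has values in $\Lambda$. These are precisely the
elements that lift, necessarily uniquely, to isometries of the form
$q(v)+a_0c^2$ on $V'\oplus k$. Thus $G_\xi$ is an odd special
orthogonal group.

By Mackey theory \cite{bz}, the functors
$\sigma\mapsto\ind_{G_\xi H}^J(\sigma\otimes\xi)$ identify
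$\mathcal R_\psi$ with the product, over the orbits, of the categories
of representations of the $G_\xi$. They preserve admissibility in both
directions, because the characters in an orbit that are trivial on a
given open subgroup of $H$ form a compact open set.

\begin{lemma}\label{lem:quot}
A representation $M$ of $J$ has an irreducible non-degenerate quotient
in each of the following cases:
\begin{enumerate}[(a)]
\item $M$ is nonzero, admissible and non-degenerate;
\item $M$ has countable dimension and an invariant inner product, and
$Z$ acts nontrivially on it.
\end{enumerate}
\end{lemma}

\begin{proof}
For reductive and metaplectic groups, admissible representations are
direct sums of representations of finite length, and irreducible
unitary representations are admissible \cite{bd}. The first fact gives
(a), through the equivalences above.

By the theorems of Stone-von Neumann and Mackey, an irreducible unitary
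representation of $J$ with central character $\psi$ arises from an
irreducible unitary $\sigma$ by the Hilbert space version of the same
functors. Its smooth vectors thus form an irreducible admissible
representation. For (b), write the completion of $M$ as a direct
integral of irreducible unitary representations $\mathcal H_y$.
Choosing representatives for a basis of $M$ gives linear maps
$M\to\mathcal H_y$. For almost all $y$, the map commutes with a
countable dense subgroup of $J$, and hence by continuity with $J$.
Choose such a $y$ at which some $zm-m$, with $z\in Z$ and $m\in M$, has
nonzero image. Then $Z$ acts nontrivially on $\mathcal H_y$, and $M$
maps onto its smooth vectors.
\end{proof}

Let $Y\subset e^\perp$ be totally isotropic, with $e\notin Y$. By
Witt's theorem, the subspaces of this kind and of a given dimension
form one $J$-orbit $\mathcal Y$. The stabilizer $Q$ of $Y$ in $J$ maps
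onto $\GL(Y)\times J_Y$, where $J_Y$ is the stabilizer of $e$ in
$\Sp(Y^\perp/Y)$. Put $I(\rho,\mu)=\Ind_Q^J(\rho\otimes\mu)$.

\begin{lemma}\label{lem:induced}
Let $\rho$ and $\mu$ be irreducible, with $Z$ acting on $\mu$ by $\psi$.
\begin{enumerate}[(a)]
\item $I(\rho,\mu)=\ind_Q^J(\rho\otimes\mu)$, and this representation
is admissible.
\item $I(\rho,\mu)$ is irreducible for very ramified $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ be a compact open subgroup of $J$. Choose a lattice
$L\subset e^\perp$ such that $t_u(c)\in K$ for $u\in L$ and $|c|\le1$.
Choose $a$ and $c$ with $|c|\le1$ and $\psi(a^2c)\ne1$. Let $F$ be a
$K$-fixed function, and suppose that $j\inv Y$ meets $ae+L$. Then
$ju=y-ae$ for some $u\in L$ and $y\in Y$. The element
$jt_u(c)j\inv=t_{y-ae}(c)$ lies in $Q$, is trivial on $Y$, and maps to
$t_e(a^2c)\in J_Y$. So $F(j)=\psi(a^2c)F(j)$, and $F(j)=0$.

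The totally isotropic subspaces of $e^\perp$ that miss the open set
$ae+L$ form a closed subset of the Grassmannian, and none of them
contains $e$. So they form a compact subset of $\mathcal Y$. Thus the
$K$-fixed functions are supported on a fixed finite set of double
cosets $QjK$, each of which contributes a finite-dimensional space.

(b) We may assume that $Y\subset V'$. Then $Q=P\ltimes H_Y$, where $P$
is the stabilizer of $Y$ in $\Sp(V')$, and
$H_Y=\{\hh(v,z)\mid v\perp Y\}$. We show that the equivalences above
turn $I(\rho,\mu)$ into a representation covered by
lemma~\ref{lem:irr}.

If the characteristic is not two, write
$\mu=\sigma\otimes\omega'_\psi$. By the mixed model, the restriction of
$\omega_\psi$ to $\widetilde PH$ is induced from the representation
$\chi\otimes\omega_\psi'$ of $\widetilde PH_Y$, where $\chi$ is a
genuine character of the cover of $\GL(Y)$. Therefore
$$
I(\rho,\mu)\cong
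\Ind_{\widetilde P}^{\Mp(V')}(\rho\chi\inv\otimes\sigma)\otimes\omega_\psi.
$$

In characteristic two, let $\mu$ correspond to a character
$\xi'=\xi_{q'}$ and a representation $\sigma$ of its stabilizer. View
$\xi'$ as a character of $H_Y$, with stabilizer $P'$ in $P$. Then
$I(\rho,\mu)=\ind_{P'H_Y}^J(\rho\otimes\sigma\otimes\xi')$. Let $q$ be
the orthogonal sum of $q'$ and a hyperbolic form vanishing on $Y$, so
that $\xi=\xi_q$ extends $\xi'$. For $y\in Y$, the transvection
$t_y(c)\in P'$ changes $q$ by $c\ip y\cdot^2$. Hence $P'$ is transitive
on the extensions of $\xi'$ to $H$. The stabilizer of $\xi$ in $P'$ is
$P\cap G_\xi$, the parabolic subgroup of $G_\xi$ preserving $Y$. The
fiber of $\ind_{H_Y}^H\xi'$ at $\xi$ is a line, on which this
stabilizer acts by a power $\chi$ of $|\det_Y|$. By Mackey theory and
induction in stages, $I(\rho,\mu)$ corresponds to
$\Ind_{P\cap G_\xi}^{G_\xi}(\rho\chi\otimes\sigma)$.
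\end{proof}

\section{Proof of uniqueness completed}\label{sec:completed}

We now let $r\ge1$, and follow the idea of \cite[\S\S15--16]{ggp}. Let
$\Mir\subset\GL(m)$ be the stabilizer of the last coordinate form, and
$U_m$ the upper triangular unipotent group. For irreducible
supercuspidal $\rho$ and any generic character $\vartheta$ of $U_m$, we
have \cite{gk,bz}
\begin{equation}\label{eq:mir}
\rho|_{\Mir}\cong\ind_{U_m}^{\Mir}\vartheta.
\end{equation}

We will use the following observation twice. Let $\pi$ be a
representation of finite length of $\Sp(V)$ or $\SO(V)$. Suppose that
$I_0\subset I$ are representations of the same group, and that $I/I_0$
is a sum of representations parabolically induced from representations
of the form $\rho|\det|^s\otimes M$, with $M$ smooth. If $\rho$ is very
ramified, then $I/I_0$ has no Bernstein component in common with
$\pi^\vee$. Hence
\begin{equation}\label{eq:ext}
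\Hom[I,\pi^\vee]=\Hom[I_0,\pi^\vee].
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:fj}]
We work in $J(V)\subset\Sp(V\oplus ke\oplus ke')$. Let $t$ be the form
on $X$ that gives the coefficient of $x_r$, and let
$Y=\{x+t(x)e\mid x\in X\}$. Projection to $V$ identifies
$Y^\perp\cap(V\oplus ke')$ with $X_{r-1}^\perp\subset V$. This induces
an isometry
$$
X_{r-1}^\perp/X_{r-1}\cong Y^\perp/Y,
$$
which takes $x_r$ to $-e$ and commutes with the stabilizer of $Y$ in
$\Sp(V)$. So we may view $\mu$ as a representation of $J_Y$. Let
$I=I(\rho,\mu^\vee)$ with $\rho$ very ramified. By
lemma~\ref{lem:induced} and proposition~\ref{prop:basic}(b),
$\dim\Hom_{\Sp(V)}[I,\pi^\vee]\le1$.

The points of $\mathcal Y$ are the graphs of linear forms on totally
isotropic $r$-dimensional subspaces of $V$. There are two
$\Sp(V)$-orbits, according as the form is zero or not. The first is
closed, and gives a quotient $I/I_0$ parabolically induced from $\rho$
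and a restriction of $\mu^\vee$. The second is open and contains $Y$.
The stabilizer of $Y$ is the inverse image of $\Mir\subset\GL(X)$ in
the stabilizer of $X$, and the inverse image of $U_r$ is $J_r$. By
\eqref{eq:mir},
$I_0\cong\ind_{J_r}^{\Sp(V)}(\theta\inv\otimes\mu^\vee)$. Since $J_r$
is unimodular, Frobenius reciprocity gives
$$
\Hom_{\Sp(V)}[I_0,\pi^\vee]\cong\Hom_{J_r}[\pi,\theta\otimes\mu].
$$
The theorem follows from \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:bessel}]
Extend $q$ to $V^+=V\oplus ky$ by $q(v+cy)=q(v)+c\varphi(v)$, and put
$t(v+cy)=c$. Then $Y=X\oplus ky$ is totally singular, and
$Y^\perp/Y\cong W$. The space $V^+$ is the orthogonal sum of $W$ and
$r+1$ hyperbolic planes, so it is non-degenerate. Let $P$ be the
stabilizer of $Y$ in $\GSO(V^+)$, and let
$I=\Ind_P^{\GSO(V^+)}(\rho\otimes\sigma^\vee)$ with $\rho$ very
ramified. By lemma~\ref{lem:irr} and the case $r=0$, applied to
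$V\subset V^+$, we have $\dim\Hom_{\SO(V)}[I,\pi^\vee]\le1$.

Consider the action of $\SO(V)$ on the totally singular subspaces
$Y_1\subset V^+$ of dimension $r+1$. Those contained in $V$ form at
most two orbits, which are closed. Their stabilizers are parabolic, with
unipotent radicals acting trivially on $Y_1$ and $Y_1^\perp/Y_1$. They
give a quotient $I/I_0$ to which \eqref{eq:ext} applies.

The remaining $Y_1$ form one orbit under the stabilizer of $t$ in
$\OO(V^+)$. Indeed, choose a linear isomorphism $Y\to Y_1$ preserving
$t$. If $\dim V^+$ is even, write $t=\ip\cdot u$, and apply Witt's
theorem to $Y+ku\to Y_1+ku$. If it is odd, write $V^+=V\perp ku$, and
apply Witt's theorem in $V$ to the projections of $Y$ and $Y_1$. As
$\SO(V)$ has index two in the stabilizer of $t$, these $Y_1$ form at
most two $\SO(V)$-orbits, which are open. So the orbit of $Y$
contributes a direct summand $I_1$ of $I_0$.

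Use the basis $x_1,\dots,x_r,y$ of $Y$. For $g\in N_r$, the coefficient
of $x_i$ in $gy$ is $\ip y{g\inv x_i'}=\varphi(g\inv x_i')$. Hence
$N_r$ maps onto $U_{r+1}$, and $\theta$ comes from a generic character
of $U_{r+1}$. The stabilizer of $Y$ in $\SO(V)$ fixes $t$ and contains
$\GL(X)N_r$, so its image in $\GL(Y)$ is $\Mir$. An element lying over
$U_{r+1}$ induces on $V_0$ an isometry that fixes $\varphi$ and acts on
$W\cong Y^\perp/Y$ through $\SO(W)$. Conversely, $\SO(W)$ fixes $Y$
pointwise. So the inverse image of $U_{r+1}$ is $B_r$. By
\eqref{eq:mir},
$I_1\cong\ind_{B_r}^{\SO(V)}(\theta\inv\otimes\sigma^\vee)$. Therefore
$$
\Hom_{B_r}[\pi,\theta\otimes\sigma]\cong\Hom_{\SO(V)}[I_1,\pi^\vee]
\subset\Hom_{\SO(V)}[I_0,\pi^\vee],
$$
and \eqref{eq:ext} completes the proof.
\end{proof}

\section{Existence of Fourier-Jacobi models}\label{sec:existence}

As explained in \cite{ap}, it is easy to see that the twisted Jacquet
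module along $Z$ is nonzero. The difficulty is to find an irreducible
quotient of it. We do so by mapping $\pi$ to a representation of $J$
that is either admissible or unitary.

\begin{prop}\label{prop:exist}
Every nontrivial irreducible representation $\pi$ of $\Sp(V)$ has an
irreducible non-degenerate quotient as a representation of $J$.
\end{prop}

\begin{proof}
We use induction on $\dim V$. The conjugates of $Z$ generate $\Sp(V)$,
so $Z$ acts nontrivially on $\pi$. If $\pi$ is supercuspidal, then it
is unitary, and lemma~\ref{lem:quot}(b) applies. Otherwise
$$
\pi\subset I=\Ind_P^{\Sp(V)}(\rho\otimes\pi_1),
$$
where $P$ is the stabilizer of a totally isotropic subspace $Y\ne0$,
$\rho$ is an irreducible supercuspidal representation of $\GL(Y)$, and
$\pi_1$ is an irreducible representation of $\Sp(Y^\perp/Y)$.

\textbf{Case 1:} $\pi_1$ is nontrivial. Conjugate $P$ so that
$e\in Y^\perp\smallsetminus Y$. By induction, there is a
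$J_Y$-surjection $A:\pi_1\to\mu_1$, with $\mu_1$ irreducible and
non-degenerate. Restrict the functions in $\pi$ to $J$, and apply
$1\otimes A$ to their values. This gives a $J$-map
$\pi\to I(\rho,\mu_1)$. It is nonzero, because evaluation at the
identity maps $\pi$ onto $\rho\otimes\pi_1$. Its image is admissible by
lemma~\ref{lem:induced}(a), and lemma~\ref{lem:quot}(a) applies.

\textbf{Case 2:} $\pi_1$ is trivial. (This includes the case
$Y=Y^\perp$.) Conjugate $P$ so that $e\notin Y^\perp$. Since $P$ is
transitive on $V\smallsetminus Y^\perp$, we have
$PJ=\{g\mid ge\notin Y^\perp\}$. The functions in $I$ supported on this
open set form a $J$-module $I_0\cong\ind_{J\cap P}^J\rho$.

Choose a totally isotropic subspace $Y'$ dual to $Y$ and containing
$e$. In the resulting Levi decomposition, $J\cap P$ is the semidirect
product of $\Mir\times\Sp(Y^\perp/Y)$ with a unipotent group. Its
modulus character is therefore a power of $|\det_Y|$. By
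\eqref{eq:mir}, replacing $\rho$ by $\rho|\det|^s$ does not change
$I_0$. For a suitable $s$, this exhibits $I_0$ as unitarily induced
from a unitary representation. So $I_0$ has an invariant inner product.

If $g\notin PJ$, then $gt_e(c)g\inv=t_{ge}(c)$ lies in $P$ and is
trivial on $Y$. So $F(gz)=F(g)$ for $F\in I$ and $z\in Z$. Thus $z-1$
maps $I$ into $I_0$, and it commutes with $J$. Choose $z$ acting
nontrivially on $\pi$. Then $M=(z-1)\pi$ is a nonzero quotient of $\pi$
contained in $I_0$. Since $z$ lies in a compact subgroup, it acts
semisimply on $\pi$, and so nontrivially on $M$. Now
lemma~\ref{lem:quot}(b) applies to $M$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:exist}]
As $\pi$ is not a character, its restriction to $\Sp(V)$ has a
nontrivial irreducible direct summand. By
proposition~\ref{prop:exist}, $\pi$ has an irreducible non-degenerate
$J$-quotient. The similitudes fixing $e$ normalize $J$, and permute the
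nontrivial characters of $Z$ transitively. So there is such a quotient
$\mu$ on which $Z$ acts by $\psi$. By
proposition~\ref{prop:basic}(a), $\dim\Hom_J[\pi,\mu]=1$.
\end{proof}

\begin{remark}
It follows that the irreducible constituents of $\pi|_{\Sp(2n)}$ are
separated by their Fourier-Jacobi models: each has one, and no two
share one. This carries out, for all $n$, the proof of
theorem~\ref{thm:ap}(a) for $\GSp(2n)$ by means of models, which was
the original plan of \cite{ap} for $n=2$.
\end{remark}

\begin{question}
We have not treated archimedean fields. Over $\C$, similitudes add only
scalars. Do theorems~\ref{thm:fj} and~\ref{thm:bessel} hold for
Casselman-Wallach representations over $\mathbb R$?
\end{question}

\end{document}
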